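# Secrecy via sources and channels: capacity beyond separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice, Bob and Eve observe correlated sources, and Alice has an independent wiretap channel to Bob and Eve. Prabhakaran, Eswaran and Ramchandran studied the trade-off between secret-message and secret-key rates and proved that a separation scheme is optimal under degradedness assumptions. We prove capacity theorems for arbitrary channels with large-alphabet erasure sources, and for arbitrary sources with long-packet erasure links. Separation can be strictly suboptimal in both classes. We give necessary and sufficient conditions, on the channel and on the source, for separation to be universally optimal. We also show that the best known inner bound, due to Goldfeld–Cuff–Permuter and Bunin et al., is not the capacity region. Its worst-case loss in this model is exactly a factor of two, and there is one instance on which none of its finite-letter extensions is tight.

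## 1. The problem and previous results

Alphabets are finite and logarithms are binary. Alice, Bob and Eve observe $A^n,B^n,E^n$, drawn i.i.d. from $p(a,b,e)$. Alice has $n$ uses of an independent memoryless channel $p(y,z|x)$, with output $Y$ at Bob and $Z$ at Eve.

A stochastic encoder maps $A^n$ and an independent uniform message $M$ of rate $R_M$ to an input $X^n$ and a key $K$ of rate $R_K$. As in [6], and in the code constructed in [1], the key may be generated jointly with the input. Bob must recover $(M,K)$ from $(Y^n,B^n)$ with vanishing error probability. Secrecy and uniformity mean
$$H(M,K|Z^n,E^n)\ge n(R_M+R_K)-o(n).$$
The capacity region $\mathcal C$ is the closure of the set of achievable pairs $(R_M,R_K)$. It is convex. All rate regions below consist of nonnegative pairs.

A *source pair* $(T,U)$ satisfies $U-A-(B,E)$, with $T$ a function of $U$. A *channel triple* $(Q,V,X)$ satisfies $V-X-(Y,Z)$, with $Q$ a function of $V$. Write
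$$\rho=I(U;A|B),\qquad \kappa=I(U;B|T)-I(U;E|T),\qquad \sigma=I(V;Y|Q)-I(V;Z|Q).$$
By the support lemma [12], auxiliary alphabets can be bounded. Hence the maxima below are attained and the single-letter regions are closed.

### The best known inner bound

Bunin, Goldfeld, Permuter, Shamai, Cuff and Piantanida [6, Theorem 1] proved the following. For every $p(w,x|a)$ and every function $Q$ of $W$, all pairs satisfying
$$
\begin{aligned}
R_M&\le I(W;Y,B)-I(W;A),\\
R_M+R_K&\le I(W;Y,B|Q)-I(W;Z,E|Q)-[I(Q;A)-I(Q;Y,B)]_+
\end{aligned}\tag{1}
$$
are achievable, even with semantic security. Call their union $\mathcal R_1$. It contains [1, Theorem 1], where $Q$ is independent of $A$, and the message rate of Goldfeld, Cuff and Permuter [5].

Let $\mathcal R_m$ be the region obtained by applying (1) to blocks of $m$ letters and dividing by $m$. Then $\mathcal R_1\subseteq\mathcal R_m\subseteq\mathcal C$.

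### Separation

Taking independent source and channel variables in (1) gives the *separation region* $\mathcal S$:
$$R_M\le I(V;Y)-\rho,\qquad R_M+R_K\le\sigma+\kappa-[I(T;A|B)-I(Q;Y)]_+.\tag{2}$$
It contains the key rates of Khisti, Diggavi and Wornell [2] and of Bassi, Piantanida and Shamai [3]. Its subregion $\mathcal S_0$, with $T$ constant, is the region of [1, Theorem 2].

The main known capacity results, some for the key or the message alone, cover:

- products of degraded sources and channels [1, 2], and scalar Gaussian models [1, 2, 17];
- less-noisy orderings of the source or the channel [3, 5];
- arbitrary sources with noiseless public and secure links [4, 7];
- arbitrary channels with a perfectly shared key [8, 9].

Separation is optimal in all these cases.

## 2. New results

For $\lambda\ge0$, define two maxima over channel triples:
$$J(\lambda)=\max\{\lambda I(X;Y)+\sigma\},\qquad L(\lambda)=\max\{\lambda I(V;Y)+\sigma\}.$$
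Thus $L\le J$. Let $\Delta_\lambda(a)$ be the triangle $\{R_K+(1+\lambda)R_M\le a\}$.

In an *erasure source*, $A$ is uniform on $q$ symbols, $B$ equals $A$ with probability $s\in(0,1)$ and is otherwise erased, and $E$ is constant. In a *bursty erasure source*, each letter consists of $\theta$ independent such pairs. Here $\theta$ is a bounded random nonnegative integer known to all three parties, and $\mathbb E\theta\ge1$. The case $\theta\equiv1$ is the erasure source.

**Theorem 1 (arbitrary channels).** Take any channel, with $k$ input symbols, and any bursty erasure source. Put $\lambda=s/(1-s)$. Then
$$\mathcal S\subseteq\Delta_\lambda(L(\lambda)),\qquad \mathcal C\subseteq\Delta_\lambda(J(\lambda)).$$
Suppose $q\ge k^{1+\lambda}$. Fix a maximizer $(Q,V,X)$ of $J(\lambda)$, and put
$$\omega=I(Q;Y)+I(V;Z|Q),\qquad \delta=\log\frac q{q-k+1}.$$
Then every nonnegative pair on the line $R_K+(1+\lambda)R_M=J(\lambda)$ with $R_K\ge\delta-\omega$ is achievable. If $\delta\le\omega$, or if all the numbers $q\,p(x|v)$ are integers, then
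$$\mathcal C=\Delta_\lambda(J(\lambda)).$$

So for every channel and all large $q$, the key capacity is exactly $J(\lambda)$. The whole region is exactly the triangle for large $q$ if $\omega>0$, and is within $O(1/q)$ of it in every case.

**Theorem 2 (the best known inner bound is not tight).**

(a) For every source and channel, $\mathcal C\subseteq2\mathcal S\subseteq2\mathcal R_1$.

(b) For every $m$ and $\varepsilon\in(0,1)$, there are a binary erasure source and a channel such that $\mathcal R_m$ contains a positive message rate and $(2-\varepsilon)\mathcal R_m\subseteq\mathcal C$.

(c) There is one instance for which $\mathcal C=\Delta_1(3/2)$, while $\mathcal R_m\subseteq\Delta_1(3/2-2^{-m-1})$ for every $m$.

Our model is a special case of the wiretap channel with noncausal state at the encoder. Hence the rate of [5] is not the secrecy capacity of that channel in general.

Call a source *ordered* if it is a product of independent components, in each of which Bob's observation is less noisy than Eve's, or Eve's is less noisy than Bob's. This includes the sources of [1, Theorem 3] and all sources with $E$ constant.

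**Theorem 3 (exactly when separation is optimal).**

(a) For a fixed channel, the following are equivalent:

1. $L(\lambda)=J(\lambda)$ for all $\lambda>0$.
2. $\mathcal C=\mathcal S_0$ for every ordered source.
3. $\mathcal S$ attains the key capacity for every erasure source.

They hold for every product of channels in each of which Bob is more capable, or Eve is less noisy, or $Y$ is a function of $X$.

(b) Fix a source with $E$ constant. Let $G$ be its Gács–Körner common part [15], that is, the connected component containing $(A,B)$ in the bipartite support graph. If $I(A;B|G)=0$, then $\mathcal C=\mathcal S_0$ for every channel. Otherwise, there is a channel for which $\mathcal S$ does not attain the key capacity.

Part (a) replaces the channel hypothesis of [1, Theorem 3] by a necessary and sufficient one. The positive half of (b) is essentially the shared-key result [8, 9]; its converse is new.

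For the last theorem, let each channel use carry a packet of $\lfloor c\ell\rfloor$ bits, where $c>0$. Bob receives every packet. Eve misses each packet with probability $e$ and otherwise receives it. There are $\ell$ source letters per packet. Let $\mathcal C^{(\ell)}$ be the capacity region per source letter.

**Theorem 4 (arbitrary sources).** For any source, let $\mathcal P$ be the union over source pairs of
$$R_M\le c-\rho,\qquad R_M+R_K\le e\,[c+I(U;B)-I(U;E)]+(1-e)\kappa.\tag{3}$$
Then $\mathcal C^{(\ell)}\subseteq\mathcal P$ for every $\ell$, and every point of $\mathcal P$ is a limit of points of $\mathcal C^{(\ell)}$ as $\ell\to\infty$. For $\ell=c=1$ and $e=1/2$, there is a source with key capacity $3/4$ for which $\mathcal S$ gives at most $1/2$.

The endpoints $e=0$ and $e=1$ recover the key capacities of a public link [7] and a secure link [4]. The example shows that the hypothesis on the source in Theorem 3(a) cannot be dropped, even for a degraded channel.

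### The mechanism

Let $A$ be a uniform bit that Bob sees with probability $1/2$. Let $X$ consist of two bits. Bob receives both with probability $1/2$ and nothing otherwise. Eve receives one of them, chosen at random.

Alice sends $X=(W_1\oplus A,W_2\oplus A)$. Eve's output is independent of $W=(W_1,W_2)$, and $I(W;Y,B)=3/4$ for uniform $W$. By Theorem 1 and equation (9) below, $3/4$ is the message capacity, whereas separation gives at most $1/2$. The source serves as artificial noise that Bob can sometimes cancel.

Randomizing the input with the state appears, for a state fully known to Bob, in Chia and El Gamal [10]. Gains over separation are known for the different problem of secure source reconstruction [11]. Refuting an inner bound by its multi-letter extension is the approach of [13, 14].

## 3. Tools

The first lemma is standard single-letterization.

**Lemma 5.** (a) Let the triples $(A_i,B_i,E_i)$ be independent, and let $(T,U)$ be a source pair for their product. Then $T_i=(T,B^{i-1},E_{i+1}^n)$ and $U_i=(U,T_i)$ form source pairs for the components, and
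$$\kappa=\sum_i\kappa_i,\qquad \rho\ge\sum_i\rho_i,\qquad I(T;B^n)-I(T;E^n)=\sum_i[I(T_i;B_i)-I(T_i;E_i)].$$

(b) Let $(Q,V,X^n)$ be a triple for a product channel. Then $Q_i=(Q,Y^{i-1},Z_{i+1}^n)$, $V_i=(V,Q_i)$ and $X_i$ form triples for the components, and
$$\sigma=\sum_i\sigma_i,\qquad I(V;Y^n)\le\sum_iI(V_i;Y_i),\qquad I(X^n;Y^n)\le\sum_iI(X_i;Y_i).$$
In particular, $J$ and $L$ are additive over products.

*Proof.* The Markov chains follow from the product structure. The identities for $\kappa$ and $\sigma$ are the Csiszár–Körner identity [12, Lemma 17.12]. The last identity in (a) is the same identity for the pair $(\text{constant},T)$, using the independence of $(B^{i-1},E_{i+1}^n)$ and $(B_i,E_i)$.

Next,
$$\rho=\sum_i\big[H(A_i|B_i)-H(A_i|U,A_{i+1}^n,B^n)\big].$$
Given $(A_{i+1}^n,B_{i+1}^n)$, the vector $E_{i+1}^n$ is independent of $(U,A^i,B^i)$. It can therefore be added to the last conditioning. That entropy is then at most $H(A_i|U_i,B_i)$, which proves the bound on $\rho$.

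The inequalities in (b) follow from the chain rule. Independent triples give the reverse direction of additivity. ∎

For identical components, include a uniform time index in $T$ or $Q$. The sums in Lemma 5 then become $n$ times single-letter quantities, or at most that in the case of $I(V;Y)$ and $I(X;Y)$.

The next bound extends the key-rate converse of [3] to the whole region. We retain the variable $Q$, which is absent there.

**Lemma 6.** Every point of $\mathcal C$ satisfies, for some source pair and channel triple,
$$R_M\le I(X;Y)-\rho,\qquad R_M+R_K\le\sigma+\kappa.\tag{4}$$

*Proof.* Put $D=(M,K)$. Fano's inequality gives $H(D|Y^n,B^n)=o(n)$. Hence
$$
\begin{aligned}
I(X^n;Y^n)&\ge I(M,A^n;Y^n|B^n)\ge I(M,A^n;D,Y^n|B^n)-o(n)\\
&=nR_M+I(D,Y^n;A^n|B^n)-o(n).
\end{aligned}\tag{5}
$$
Adding and subtracting $H(D|Y^n,E^n)$ gives
$$
\begin{aligned}
n(R_M+R_K)-o(n)&\le H(D|Z^n,E^n)-H(D|Y^n,B^n)\\
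&=[I(D;B^n|Y^n)-I(D;E^n|Y^n)]+[I(D;Y^n|E^n)-I(D;Z^n|E^n)].
\end{aligned}
$$
Apply Lemma 5 with $T=Y^n$, $U=(D,Y^n)$, $Q=E^n$ and $V=(D,E^n)$. Let $n\to\infty$ and use compactness. ∎

We need two more facts. First, let $A$ be a tuple of independent symbols, each revealed in $B$ independently with probability $s$. Put $\lambda=s/(1-s)$. Then for $U-A-B$,
$$I(U;B)\le\lambda I(U;A|B),\quad\text{equivalently}\quad I(U;B)\le sI(U;A).\tag{6}$$
For one symbol this is an equality. Lemma 5(a), with $T$ and $E$ constant, gives the general case.

Second, every channel triple satisfies
$$\sigma=[I(X;Y|Q)-I(X;Z|Q)]+[I(X;Z|V)-I(X;Y|V)].\tag{7}$$
The first bracket is nonpositive if Eve is more capable. The second is nonpositive if Bob is more capable.

## 4. Proof of Theorem 1

**Upper bounds.** Eve's observation $\theta$ is a function of $A$ and of $B$. Applying (6) for each value of $\theta$ gives
$$\kappa=I(U;B|T,\theta)\le I(U;B|\theta)\le\lambda\rho.$$
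In each of (2) and (4), add $\lambda$ times the first inequality to the second. This gives the two inclusions.

**Construction.** First let $\theta\equiv1$. Take the maximizer $(Q,V,X)$ to be independent of $A$. We construct a random map $F$ with $F(A)=X$ that reveals nothing about $X$ given $V$.

For each $v$, choose nonnegative integers $n_v(x)$, positive exactly when $p(x|v)>0$, with $\sum_xn_v(x)\le q$. Let $\mathcal F_v$ be the set of maps $f:\{1,\dots,q\}\to\mathcal X\cup\{*\}$ that take each value $x$ exactly $n_v(x)$ times.

Given $(V,X,A)=(v,x,a)$, draw $F$ uniformly from the maps in $\mathcal F_v$ with $f(a)=x$. By symmetry there are $|\mathcal F_v|n_v(x)/q$ of them. Hence
$$p(f,a,x|v)=\frac{p(x|v)\,\mathbf 1\{f(a)=x\}}{|\mathcal F_v|\,n_v(x)}.$$
Summing over $a$ shows that $F$ and $X$ are independent given $V$. Put $W=(V,F)$. Then
$$I(W;Y)=I(V;Y),\qquad I(W;Z|Q)=I(V;Z|Q),\qquad I(W;A)=\mathbb E\log\frac{q\,p(X|V)}{n_V(X)}.$$

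The input $X$ is a function of $(W,A)$ and is independent of $A$. So $I(W;Y|A)=I(X;Y)$, and
$$I(W;Y,B)=(1-s)I(V;Y)+s\,[I(W;A)+I(X;Y)].$$
Also $I(Q;A)=0$, $I(Q;Y,B)=I(Q;Y)$ and $I(V;Y)=\sigma+\omega$. With $t=I(W;A)-\omega$, the bounds (1) become
$$R_M\le(1-s)(J(\lambda)-t),\qquad R_M+R_K\le(1-s)(J(\lambda)-t)+t.\tag{8}$$
If $0\le t\le J(\lambda)$, they admit the point of the stated line with $R_K=t$.

**The attainable values of $t$.** There are three useful choices of the integers.

- The choice $n_v(x)=\lceil(q-k+1)p(x|v)\rceil$ has sum less than $q+1$, so it is allowed. It gives $I(W;A)\le\delta$.
- If the numbers $q\,p(x|v)$ are integers, choosing them gives $I(W;A)=0$.
- The choice $n_v(x)=1$ on the support gives $I(W;A)=\log q-H(X|V)$.

In the last case, $q\ge k^{1+\lambda}$ implies
$$I(W;A)\ge\lambda\log k+I(V;X)\ge\lambda I(X;Y)+I(V;Y)=J(\lambda)+\omega.$$
Append to $V$ an independent coin that selects between two of these choices. This leaves $\sigma$, $\omega$ and $I(V;Y)$ unchanged and realizes every intermediate value of $I(W;A)$.

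Thus every $t\in[0,J(\lambda)]$ with $t\ge\delta-\omega$ is attained. In the integer case, every $t\in[0,J(\lambda)]$ is attained. When the whole segment is achievable, convexity gives the triangle.

**Bursty sources.** Fix $\eta>0$ and put $n'=\lfloor(1-\eta)n\rfloor$. With probability tending to one, $n$ letters contain at least $n'$ source symbols. Alice runs a code of length $n'$ on the first $n'$ of them. If there are too few, she fills the missing positions with private uniform symbols, and we count an error.

The symbols she uses are i.i.d. uniform and independent of $\theta^n$. Eve's knowledge of $\theta^n$ therefore does not affect secrecy. Let $\eta\to0$. ∎

## 5. Proof of Theorem 2

### Part (a)

Take a point satisfying (4). Note that $\rho\le I(X;Y)$.

Using a fair coin, included in the new $Q$ and $V$, either keep $(Q,V)$ or replace both by $X$. Using a second fair coin, included in the new $T$ and $U$, either keep $(T,U)$ or replace both by constants. The new variables satisfy
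$$\sigma'=\frac\sigma2,\quad\kappa'=\frac\kappa2,\quad\rho'=\frac\rho2,\qquad I(V';Y)\ge I(Q';Y)\ge\frac{I(X;Y)}2\ge\rho'\ge I(T';A|B).$$
The last term in (2) vanishes, so half of the given point lies in $\mathcal S$.

### A channel on which $J$ is nearly $2L$

Fix an integer $d\ge2$ and $\gamma\in(0,1]$. Put
$$s=1/d,\qquad\beta=1-1/d,\qquad\lambda=1/(d-1),$$
so that $1+\lambda=1/\beta$.

The input is $X\in\{0,1\}^d$. Bob receives $X$ with probability $\gamma\beta$ and an erasure otherwise. With probability $\gamma$, Eve receives $X$ with one uniformly chosen coordinate erased; otherwise she receives nothing. Her channel generalizes [1, Example 1]. We claim that
$$L(\lambda)=\gamma,\qquad J(\lambda)=\gamma(1+\beta).\tag{9}$$

Han's inequality [16] says that the average entropy of $d-1$ coordinates of $X$ is at least $\beta H(X)$. So for every input law,
$$\gamma\beta H(X)=I(X;Y)\le I(X;Z)\le\gamma\min\{H(X),d-1\}.$$
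Thus Eve is more capable, and $I(X;Y|V)\ge\beta I(X;Z|V)$. By (7),
$$\sigma\le I(X;Z|V)-I(X;Y|V)\le\min\{\lambda I(X;Y|V),\ \gamma\beta\}.$$
Since $\lambda I(X;Y)\le\gamma$, both upper bounds in (9) follow.

With $X$ uniform, the choice $Q=V=X$ attains $L$. Taking $Q$ constant and $V$ the parity of $X$ attains $J$.

### An upper bound on $\mathcal R_m$

Let $(A,B)$ be a tuple of erasure pairs as in (6), with $E$ constant. Consider any choice of variables in (1) for $m$ channel uses. By (6),
$$I(W;Y^m,B)\le I(W;Y^m)+I(W,Y^m;B)\le I(W;Y^m)+sI(W,Y^m;A).$$
Add $\lambda$ times the first line of (1) to the second, and drop the term $[\,\cdot\,]_+$. Use $I(Q;Y^m,B)\ge I(Q;Y^m)$ and $(1+\lambda)s=\lambda$. This gives
$$m[R_K+(1+\lambda)R_M]\le\lambda I(W;Y^m)+I(W;Y^m|Q)-I(W;Z^m|Q)+\lambda I(A;Y^m|W).$$
By Lemma 5(b) and $I(W,A;Y^m)\le I(X^m;Y^m)$, the right side is at most
$$\min\{\,mL(\lambda)+\lambda I(A;Y^m|W),\ \ mJ(\lambda)\,\}.\tag{10}$$

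### Part (b)

Let $A$ be a uniform bit that Bob sees with probability $1/d$, and take $\gamma=d^{-4}$.

The probability that any of Bob's $m$ channel outputs is unerased is at most $m\gamma\beta$. The erasure pattern is independent of $(W,A^m)$, so $I(A^m;Y^m|W)\le m^2\gamma\beta$. By (9) and (10),
$$\mathcal R_m\subseteq\Delta_\lambda\big(\gamma(1+m/d)\big).\tag{11}$$

For achievability we use blocks of $d$ letters and reuse one noise word throughout the block. Put
$$N=(A_1,\dots,A_{d-1},A_1\oplus\dots\oplus A_{d-1}),\qquad X_j=W_j\oplus N\quad(1\le j\le d),$$
where the $W_j$ are independent, uniform on $\{0,1\}^d$, and independent of the source. Let $U$ reveal $A_d$ with probability $t$ and be erased otherwise. Take $W=(W_1,\dots,W_d,U)$ and $Q$ constant. Then $I(W;A^d)=t$.

Since $H(N|B^{d-1})=\beta(d-1)$,
$$I(W_j;Y_j,B^{d-1})=\gamma\beta\,[d-\beta(d-1)]=\gamma\beta(1+\beta).$$
The components of $W$ are independent, so
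$$I(W;Y^d,B^d)\ge d\gamma\beta(1+\beta)+t/d.$$

Any $d-1$ coordinates of $N$ are uniform and independent of $W$. So Eve learns nothing about $W$ unless she receives at least two outputs. That event has probability at most $d^2\gamma^2$, and she then receives at most $d^2$ bits. Hence $I(W;Z^d)\le d^4\gamma^2=\gamma$.

Now apply (1) and divide by $d$.

- With $t=0$, the message rate $\gamma[\beta(1+\beta)-1/d]$ is achievable.
- With $t=d\gamma(1+\beta)\le1$, the first bound in (1) is nonnegative, and the key rate $\gamma(2-2/d)$ is achievable.

At both points, $R_K+R_M/\beta\ge\gamma(2-3/d)$. By convexity,
$$\mathcal C\supseteq\Delta_\lambda\big(\gamma(2-3/d)\big).$$
Compare this with (11) and take $d$ large. By part (a), $\mathcal R_m$ contains a positive message rate.

### Part (c)

Take $d=2$ and $\gamma=1$, so that $\lambda=1$, $L(1)=1$ and $J(1)=3/2$. Use the bursty source with $s=1/2$, $q=16$, and $\theta$ uniform on $\{0,2\}$. Here $q=k^{1+\lambda}$ and $q\,p(x|v)\in\{0,8\}$. Theorem 1 gives $\mathcal C=\Delta_1(3/2)$.

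The vector $\theta^m$ is a function of each of $A^m$, $B^m$ and $E^m$. Therefore
$$I(W;Y^m,B^m)-I(W;A^m)\quad\text{and}\quad I(W;Y^m,B^m|Q)-I(W;Z^m,E^m|Q)$$
are unchanged when every term is also conditioned on $\theta^m$.

For each value of $\theta^m$, the derivation of (10) bounds the sum of these two conditional differences. The bound is always at most $3m/2$. If $\theta^m=(0,\dots,0)$, there is no source symbol and the bound is $m$. This event has probability $2^{-m}$, so $R_K+2R_M\le3/2-2^{-m-1}$ on $\mathcal R_m$. ∎

## 6. Proof of Theorem 3

### Part (a)

Statement 2 implies statement 3, because $\mathcal S_0\subseteq\mathcal S\subseteq\mathcal C$. Statement 3 implies statement 1 by Theorem 1, with $s=\lambda/(1+\lambda)$ and $q$ large.

Assume statement 1. Consider the downward closures in $\mathbb R^2$ of the sets $\{(I(V;Y),\sigma)\}$ and $\{(I(X;Y),\sigma)\}$. They are closed, and they are convex because a time-sharing variable can be included in $Q$. Their support functions agree in every direction $(\lambda,1)$ with $\lambda>0$. By continuity they agree in all nonnegative directions, so the two closures are equal. We may therefore replace $I(X;Y)$ by $I(V;Y)$ in (4).

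It remains to remove $T$. Apply Lemma 5(a) to the components of the ordered source.

- If Bob is less noisy in component $i$, then $I(T_i;B_i)\ge I(T_i;E_i)$. Replacing $T_i$ by a constant does not decrease $\kappa_i$ and leaves $\rho_i$ unchanged.
- If Eve is less noisy, then $\kappa_i\le0$. Replace both $T_i$ and $U_i$ by constants.

Apply the resulting test channels $p(u_i|a_i)$ independently. The new source pair has $T$ constant, no smaller $\kappa$, and no larger $\rho$. Hence $\mathcal C\subseteq\mathcal S_0$.

For the last assertion, $J$ and $L$ are additive, so we check one component. It suffices to modify any triple so that $I(V;Y)=I(X;Y)$, without decreasing $\sigma$ or changing the input law.

- If Bob is more capable, replace $V$ by $X$ and use (7).
- If Eve is less noisy, then $\sigma\le0$. Take $Q=V=X$.
- If $Y$ is a function of $X$, replace $V$ by $(V,Y)$. This adds $H(Y|V)-I(Y;Z|V)\ge0$ to $\sigma$.

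### Part (b), sufficiency

For any code, put $D=(M,K)$. Since $I(D;B^n|Z^n)\le nI(A;B)$,
$$nR_M\le I(D,B^n;Y^n)+o(n),$$
$$n(R_M+R_K)\le I(D;Y^n|B^n)-I(D;Z^n|B^n)+nI(A;B)+o(n).$$
Lemma 5(b), with $Q=B^n$ and $V=(D,B^n)$, gives
$$R_M\le I(V;Y),\qquad R_M+R_K\le\sigma+I(A;B).$$
If $I(A;B|G)=0$, then $U=G$ has $\rho=0$ and $\kappa=I(A;B)$. So these pairs lie in $\mathcal S_0$.

### Part (b), necessity

Suppose $I(A;B|G)>0$, so that $H(G)<I(A;B)$. Define
$$g(r)=\max\{I(U;B):\ U-A-B,\ I(U;A|B)\le r\}.$$
This function is nondecreasing, and concave by time sharing.

If $I(U;A|B)=0$, then $p(u|a)=p(u|b)$ whenever $p(a,b)>0$. So $p(u|a)$ depends only on $G$, and $g(0)\le H(G)$. By compactness, $g(r)<I(A;B)$ for some $r\in(0,1/2]$. Fix this $r$, a maximizer $U$, and a supergradient $\lambda\ge0$ of $g$ at $r$.

*A noise bit.* We have $I(A;B|U)=I(A;B)-g(r)>0$. So there are $u_0,a_0$ such that $p(a_0|u_0,b)$ is not constant over the possible values of $b$. Generate a bit $N$ from $(U,A)$ by
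$$\Pr(N=1|u,a)=\tfrac12+\tfrac12\mathbf 1\{u=u_0\}\big(\mathbf 1\{a=a_0\}-p(a_0|u_0)\big).$$
Then $N$ is uniform and independent of $U$, while $I(N;B|U)>0$.

*The channel.* Choose an integer $d\ge\max\{2,1+\lambda\}$, and put $\gamma=r/(1-1/d)\le1$. The input is $X\in\{0,1\}^d$. Bob receives $X$ with probability $\gamma/d$. With probability $\gamma$, Eve receives one uniformly chosen coordinate and its index. Otherwise the respective output is erased.

*The separation rate.* For every input law,
$$I(X;Y)\le I(X;Z)\le\min\{\gamma,\ d\,I(X;Y)\}.$$
By (7), every channel triple satisfies
$$
\begin{aligned}
\lambda I(V;Y)+\sigma&\le\lambda I(X;Y)+I(X;Z|V)-(1+\lambda)I(X;Y|V)\\
&\le\lambda\gamma+\Big(1-\frac{1+\lambda}d\Big)\gamma=(1+\lambda)r.
\end{aligned}
$$
In (2), we have $\rho\le I(V;Y)$ and $\kappa\le g(\rho)\le g(r)+\lambda(\rho-r)$. So every key rate in $\mathcal S$ is at most $g(r)+r$.

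*A larger rate.* Let $W'$ be uniform on $\{0,1\}^d$ and independent of $(U,N,A,B)$. Put $X=W'\oplus(N,\dots,N)$ and $W=(U,W')$, and let $Q$ be constant. Then $I(W;Z)=0$ and $I(W;A)=I(U;A)\le g(r)+r$. Moreover,
$$I(W;Y,B)=I(U;B)+\frac\gamma d\,[d-H(N|U,B)]=g(r)+r+\frac\gamma d\,I(N;B|U).$$
By (1), this key rate is achievable, and it exceeds $g(r)+r$. ∎

## 7. Proof of Theorem 4

The sum-rate bound in (3) can be written as
$$ec+\kappa+e\,[I(T;B)-I(T;E)].\tag{12}$$

**Converse.** Consider $n$ packets, and write $\mathbf A,\mathbf B,\mathbf E$ for the $n\ell$ source letters. Put $T=X^n$ and $U=(M,K,X^n)$. By (5),
$$n\ell R_M+I(U;\mathbf A|\mathbf B)\le n\ell c+o(n).$$
The chain rule gives
$$H(X^n|Z^n,\mathbf E)\le\sum_jH(X_j|X^{j-1},Z_j,\mathbf E)=eH(X^n|\mathbf E).$$
Hence
$$n\ell(R_M+R_K)\le eH(T|\mathbf E)+H(U|T,\mathbf E)+o(n).$$
Since $H(T|\mathbf B)\le n\ell c$, and $H(U|T,\mathbf B)=o(n)$ by Fano's inequality,
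$$H(T|\mathbf E)\le n\ell c+I(T;\mathbf B)-I(T;\mathbf E),$$
$$H(U|T,\mathbf E)=I(U;\mathbf B|T)-I(U;\mathbf E|T)+o(n).$$
Lemma 5(a) now gives $R_M\le c-\rho$ and the sum-rate bound (12), for one and the same source pair.

**Achievability.** We use the standard privacy amplification lemma [12, Chapter 17]. Let $(T^\ell,D^\ell)$ be i.i.d., and apply to $T^\ell$ a uniformly random function with $b_\ell\le\ell H(T|D)+o(\ell)$ output bits. Averaged over the function, the entropy of the output given $D^\ell$ is $b_\ell-o(\ell)$.

Fix a source pair with $\rho\le c$. Append independent randomness to $T$ and $U$ so that $h:=H(T|B)\ge c$. This does not change (3). Generate $(T^\ell,U^\ell)$ letter by letter from $A^\ell$.

Hash $T^\ell$ to $\lfloor h\ell\rfloor$ bits. Let the packet $X$ be the last $\lfloor c\ell\rfloor$ bits, and let $Q$ be the rest. Since $h-H(T|A)=I(T;A|B)\le c$, the lemma applies to $Q$ with $D=A$. It also applies to $(Q,X)$ with $D=B$. Both entropy deficits are nonnegative, so one hash function satisfies both
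$$H(Q,X|B^\ell)=h\ell-o(\ell),\qquad H(Q|A^\ell)=(h-c)\ell-o(\ell).$$
Consequently $I(Q;A^\ell)$, $I(Q;B^\ell)$ and $I(Q;E^\ell)$ are $o(\ell)$, and $H(X|Q,B^\ell)=c\ell-o(\ell)$. Also
$$H(X|Q,E^\ell)\le\ell H(T|E)-H(Q|E^\ell)=\ell\,[c+I(T;B)-I(T;E)]+o(\ell).$$

Apply (1) with $W=U^\ell$, which determines $(Q,X)$. The first bound is $\ell(c-\rho)-o(\ell)$. The second is at least
$$\ell\,[I(U;B)-I(U;E)]+H(X|Q,B^\ell)-(1-e)H(X|Q,E^\ell)-o(\ell).$$
By the estimates above, this is at least $\ell$ times (12), minus $o(\ell)$. So every pair satisfying (3) strictly lies in $\mathcal C^{(\ell)}$ for all large $\ell$.

Every nonzero point of $\mathcal P$ is a limit of such pairs. Indeed, time-share $(T,U)$ with constants, giving the constants weight $\eta$, and multiply the point by $1-2\eta$.

**The example.** Let $A$ consist of two uniform bits. Bob sees one uniformly chosen bit and its index. Eve sees $A$ with probability $1/2$ and nothing otherwise. Take $\ell=c=1$ and $e=1/2$.

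Here $I(A;B)=I(A;E)=H(A|B)=1$. For every $U$, subadditivity gives
$$I(A;B|U)\ge\tfrac12H(A|U)=I(A;E|U).$$
Therefore $I(U;B)\le I(U;E)$. Using $I(A;B|T)\le1$, we also get
$$\kappa\le I(A;B|T)-\tfrac12H(A|T)=\tfrac12[I(A;B|T)-H(A|B,T)]\le\tfrac12I(T;A|B)\le\tfrac12.$$
By (3), the key capacity is at most $3/4$.

To attain it, take $W=A$ and $Q$ constant in (1), and let $X$ be the parity of $A$. Bob recovers $A$ exactly, and $H(A|Z,E)=3/4$.

For separation, $\sigma=\tfrac12I(V;X|Q)\le\tfrac12[1-I(Q;Y)]$. With $u=I(T;A|B)-I(Q;Y)$, the sum-rate bound in (2) is at most
$$\tfrac12+\tfrac u2-[u]_+\le\tfrac12.\qquad∎$$

## 8. What remains open

We do not give a single-letter formula for an arbitrary source together with an arbitrary channel. Theorem 1 needs a large source alphabet, and the general achievability in Theorem 4 needs long packets. Theorem 2 determines the general region within a factor of two, and shows that neither (1) nor any fixed-length extension of it is the exact answer.
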